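# Robust feedback switching with free loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Cosso and Pham proved that the value of the robust feedback switching problem is continuous, satisfies dynamic programming, and uniquely solves its HJB system, provided no loop of switches is free at any state. We allow free loops. Continuity and dynamic programming hold, and the value is the least supersolution, if the diffusion is nondegenerate at the states where the pattern of free loops changes. An example shows that this hypothesis cannot be dropped. When the diffusion matrices are invertible and mutually proportional on the free-loop set, the system has a unique continuous solution if and only if that set has zero capacity. In that case the feedback and Elliott–Kalton values also agree off the set.

## 1. Setting and known results

### 1.1 The game

We use the model of [BCP]. The regimes are $\mathbb I=\{1,\dots,m\}$, and $U$ is a compact metric space. The following hypotheses are in force throughout.

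**(H1)** The coefficients $b(x,i,u)\in\mathbb R^d$ and $\sigma(x,i,u)\in\mathbb R^{d\times d}$ are continuous, and Lipschitz in $x\in\mathbb R^d$ uniformly in $(i,u)$.

**(H2)** The functions $f(x,i,u)$, $g_i(x)$ and $c_{ij}(x)$ are continuous, with polynomial growth in $x$ uniformly in $u$. Moreover $c_{ij}\ge0$, $c_{ii}=0$ and $g_i\ge g_j-c_{ij}$.

The state satisfies
$$dX_t=b(X_t,I_t,u_t)\,dt+\sigma(X_t,I_t,u_t)\,dB_t,\qquad X_s=x,\quad I_{s-}=i,$$
where $B$ is a Brownian motion for a filtration $(\mathcal F_t)_{t\ge s}$ satisfying the usual conditions.

A *stopping rule* is an $[s,T]$-valued stopping time of the raw canonical filtration on the path space of $(X_t,I_{t-})$. A *feedback switching strategy* $\alpha=(\tau_n,\iota_n)_{n\ge0}\in\mathcal A_s$ consists of nondecreasing stopping rules $\tau_n$ and regimes $\iota_n$ that are measurable functions of the path up to $\tau_n$. It must satisfy, for every sequence of paths $(y_n)$,
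$$y_{n+1}=y_n\text{ on }[s,\tau_n(y_n)]\text{ for all }n\quad\Longrightarrow\quad\tau_n(y_n)=T\text{ for large }n.\tag{1}$$
The regime is $i$ before $\tau_0$ and $\iota_n$ on $[\tau_n,\tau_{n+1})$, and $I_T=I_{T-}$. We write $\mathcal A_s^b$ for the strategies with $\tau_N\equiv T$ for some deterministic $N$.

Nature's open-loop controls $\mathcal U_s$ are the progressively measurable $U$-valued processes. Its *elementary feedback strategies* $\mathcal U_s^E$ are constant between the members of a finite sequence of stopping rules, each value being chosen from the path observed so far. In both cases the state equation is well posed, and
$$E\sup_t|X_t|^q\le C_q(1+|x|^q)\tag{2}$$
uniformly in the controls [BCP, Propositions 2.1 and 3.1].

Put
$$C_t=\sum_n c_{I_{\tau_n-}I_{\tau_n}}(X_{\tau_n})1_{\{\tau_n\le t,\ \tau_n<T\}},\qquad J(\alpha,u)=E\Big[\int_s^Tf(X_t,I_t,u_t)\,dt-C_T+g_{I_T}(X_T)\Big],$$
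and
$$V_i(s,x)=\sup_{\mathcal A_s}\inf_{\mathcal U_s}J,\qquad \overline V_i(s,x)=\sup_{\mathcal A_s}\inf_{\mathcal U^E_s}J.$$

The Elliott–Kalton value is $\widehat V_i(s,x)=\sup_\beta\inf_{u\in\mathcal U_s}J(\beta[u],u)$. Here $\beta[u]$ is an $(\mathcal F_t)$-adapted switching control with a.s. finitely many actions before $T$. The actions of $\beta[u]$ and $\beta[u']$ in $[s,t]$ must agree a.s. whenever $u=u'$ on $[s,t]$ a.s. As noted in [BCP], $V\le\overline V$ and $V\le\widehat V$.

For $w=(w_i)_{i\in\mathbb I}$ define
$$\Xi^w_t=\int_s^tf(X_r,I_r,u_r)\,dr-C_t+w_{I_t}(t,X_t).$$
We charge switches made exactly at $s$ or at $t$. This differs from the endpoint conventions printed in [BCP], and is needed to prevent those switches from being free.

### 1.2 The HJB system

Write $Q=[0,T)\times\mathbb R^d$, $z=(t,x)$ and $a=\sigma\sigma^\top$. Set
$$L^{i,u}=b\cdot D+\tfrac12\operatorname{tr}(aD^2),\qquad H_i(x,p,X)=\min_u\big[b\cdot p+\tfrac12\operatorname{tr}(aX)+f\big],$$
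$$F_i[\varphi]=-\partial_t\varphi-H_i(x,D\varphi,D^2\varphi).$$
The system is
$$\min\Big\{F_i[w_i],\ w_i-\max_{j\ne i}(w_j-c_{ij})\Big\}=0\ \text{ in }Q,\qquad w(T,\cdot)=g.\tag{3}$$

Subsolutions (usc) and supersolutions (lsc) are understood in the viscosity sense, with extrema relative to $Q$. They are always assumed to have polynomial growth. A function is a solution if its usc envelope $w^*$ is a subsolution and its lsc envelope $w_*$ is a supersolution.

A supersolution satisfies $w_i\ge w_j-c_{ij}$ everywhere in $Q$. Indeed, every point of the graph of $w_i$ is a limit of points at which $w_i$ can be touched from below, and $w_j$ is lsc.

### 1.3 Previous results

Call $i$ and $j$ *equivalent at $x$* if each can be reached from the other by a chain of switches of zero cost at $x$. Let $Z_{ij}$ be the closed set of such $x$, and put
$$Z=\bigcup_{i\ne j}Z_{ij},\qquad \Gamma_i=\bigcup_{j\ne i}\partial Z_{ij},\qquad \Gamma=\bigcup_i\Gamma_i\subset Z.$$
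The *no free loop condition*, (H3) in [BCP], says that $Z=\emptyset$.

The main result of [BCP] (Theorem 3.1 with Corollary 4.1) assumes $Z=\emptyset$. It states that $V=\overline V$ is continuous, satisfies dynamic programming, and is the unique solution of (3). The authors show that uniqueness can fail when $c\equiv0$. They expect, but do not prove, that $V=\widehat V$ when $Z=\emptyset$.

The no-loop condition is also standard in other uniqueness theorems for switching systems [IK, HM, LOÖ]. The closest results that go beyond it, or that compare the two values, are the following.

- Aleksanyan [A] allows free loops for two regimes and the Laplacian. She proves $C^{1,1}$ regularity of the minimal solution when the free-loop set is the closure of its interior.
- Klimsiak [Kl] constructs minimal solutions of switching systems driven by a linear operator. As in [A], there is no adversary.
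- The case $c\equiv0$ is a classical differential game [FS]. Sîrbu [S1, S2] treats it with feedback strategies that have a bounded number of actions.
- Perninge [P] proves equality of the feedback and non-anticipative values for a single stopping decision.

To my knowledge, the robust problem has not been treated with state-dependent free loops, and no capacity criterion for uniqueness in (3) was known.

## 2. New results

For a nonempty $S\subset\mathbb I$ put
$$v_S=\max_{i\in S}v_i,\qquad O_Sv=\max_{i\in S,\,j\notin S}(v_j-c_{ij}),\qquad\max\emptyset=-\infty.$$
A usc function $v$ of polynomial growth with $v(T,\cdot)\le g$ is a *joint subsolution* if, for every $S$,
$$\min\Big\{\min_{i\in S}F_i[\varphi],\ v_S-O_Sv\Big\}\le0\tag{J$_S$}$$
at every point of $Q$ where a smooth $\varphi$ touches $v_S$ from above. A *joint solution* is a solution $w$ for which $w^*$ is a joint subsolution. An extra equation in this spirit appears in [A] for two regimes.

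Singletons $S$ give the usual subsolution inequalities. Off $Z$, these imply all the others. Indeed, if (J$_S$) failed, each $i\in S$ with $v_i=v_S$ would have a free switch to another such index, which would produce a free loop. So the two notions of solution coincide under (H3).

**Theorem 1 (no further hypothesis).** System (3) has a least supersolution $W$. It is a joint solution, and
$$W_i(s,x)=\sup_{\mathcal A^b_s}\inf_{\mathcal U_s}J=\sup_{\mathcal A^b_s}\inf_{\mathcal U^E_s}J.$$

For the full class $\mathcal A_s$ we use the following hypothesis.

**(E)** $\sigma(x,i,u)$ is invertible for all $i\in\mathbb I$, $x\in\Gamma_i$ and $u\in U$.

This is vacuous under (H3), and also for arbitrary constant costs. If $\sigma$ is invertible everywhere, it holds for every cost allowed by (H2).

**Theorem 2 (value and dynamic programming).** Under (E), $V=\overline V=W$, and this function is continuous. For every stopping rule $\rho$,
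$$V_i(s,x)=\sup_{\mathcal A_s}\inf_{\mathcal U_s}E\,\Xi^V_\rho=\sup_{\mathcal A_s}\inf_{\mathcal U^E_s}E\,\Xi^V_\rho.$$
Markov strategies that switch only on a deterministic grid achieve $V$ up to any prescribed error, locally uniformly in $(s,x)$.

A closed set is *polar* if its compact subsets have zero Newtonian capacity ($d\ge3$) or zero logarithmic capacity ($d=2$). For $d=1$, polar means empty.

We say that **(P)** holds on a set if, at each of its points $y$, the matrices $a(y,i,u)$, $(i,u)\in\mathbb I\times U$, are invertible and are scalar multiples of one another. For nondegenerate models, this covers all one-dimensional problems. In any dimension it covers arbitrary drift uncertainty together with an uncertain or regime-dependent volatility level. Note that (P) on $\Gamma$ implies (E).

**Theorem 3 (exact uniqueness criterion).**

(a) Assume (P) on $Z$. Then $V$ is the only continuous solution of (3) **if and only if $Z$ is polar**. If $Z$ is polar, every solution, continuous or not, equals $V$ for $x\notin Z$. Otherwise there are infinitely many continuous solutions.

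(b) If $\Gamma$ is polar and (P) holds on $\Gamma$, then $V$ is the only continuous joint solution. In particular this holds whenever $\Gamma=\emptyset$, however degenerate $\sigma$ is.

**Theorem 4 (Elliott–Kalton value).** If $Z$ is polar and (P) holds on $Z$, then $\widehat V=V$ for $x\notin Z$. In particular, $\widehat V=V$ everywhere under (H1)–(H3).

The case $Z=\emptyset$ of Theorems 2 and 3 recovers the conclusions of [BCP] recalled above. Here are some cases it does not cover.

- Let $d\ge2$, $m=2$ and $\sigma=\mathrm{Id}$. Uniqueness holds for $c_{12}=c_{21}=|x|$ and fails for $c_{12}=c_{21}=|x_1|$. Theorem 2 applies to both.
- In the counterexample of [BCP], $c\equiv0$ and $\sigma\equiv0$. Then $\Gamma=\emptyset$, so Theorems 2 and 3(b) apply.

Section 8 shows that without (E), even for Lipschitz data, $V$ can be discontinuous and either inequality in $W\le V\le\overline V$ can be strict.

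The proofs do not use the stochastic Perron theorem of [BCP]. We use standard viscosity tools from [CIL]: stability under infima and monotone limits, and the Crandall–Ishii lemma.

## 3. The least supersolution

To construct other solutions later, we carry an extra obstacle $\psi=(\psi_i)$ through Sections 3 and 4. Each $\psi_i$ is either identically $-\infty$, or continuous with polynomial growth and $\psi_i(T,\cdot)\le g_i$. In these two sections, supersolutions must also satisfy $w\ge\psi$, and $O_Sv$ stands for $\max(O_Sv,\psi_S)$. The original problem is the case $\psi\equiv-\infty$.

A *barrier* is a function $\Lambda=Ke^{\lambda(T-t)}(1+|x|^2)^q$, $K>0$, such that
$$(\partial_t+L^{i,u})\Lambda\le-\Lambda\quad\text{for all }i,u.$$
Since $b$ and $\sigma$ grow linearly, this holds for any $q$ if $\lambda$ is large. Fix a barrier with $\Lambda>|f|+|g_i|$ and $\Lambda\ge\psi_i$ for all $i$. Then $(\Lambda,\dots,\Lambda)$ is a supersolution. We write $\Lambda'$ for a barrier that grows faster than the other functions under consideration.

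Every supersolution satisfies $w_i\ge-\Lambda$. Otherwise $w_i+\Lambda+\delta\Lambda'$ would attain a negative minimum in $Q$ for small $\delta>0$, contradicting $F_i[-\Lambda-\delta\Lambda']<0$.

**Proposition 5.** There is a least supersolution $W$. Moreover $W=W^*=g$ at $t=T$, and $W^*$ is a joint subsolution.

*Proof.* We use Ishii's version of Perron's method, but lower several components at once. Let $W$ be the lsc envelope of the componentwise infimum of all supersolutions. Then $|W_i|\le\Lambda$. The inequalities $W\ge\psi$, $W_i\ge W_j-c_{ij}$ and $F_i[W_i]\ge0$ hold in $Q$, the last by stability.

*Terminal values.* Fix $x_0$ and $\eta>0$. Choose $\theta\in(0,1)$ with $(1-\theta)|g_i(x_0)|\le\eta$ for all $i$. Since $c$ is continuous and nonnegative, there is $r>0$ such that
$$|g_i(x)-g_i(x_0)|\le\eta,\qquad c_{ij}(x)\ge\theta c_{ij}(x_0)\qquad\text{for }|x-x_0|\le r.$$
On the cylinder $[0,T]\times\overline B_r(x_0)$ put $\zeta=k|x-x_0|^2+k'(T-t)$. Choose $k$ so that $kr^2$ exceeds twice the maximum of $\Lambda$ on the cylinder. Then choose $k'$ so that $(\partial_t+L^{i,u})\zeta+|f|<0$ there.

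Every supersolution satisfies $w_i\ge g_i(x_0)-\eta-\zeta$ on the cylinder. This holds on the lateral and terminal boundary, and $F_i[-\zeta]<0$ excludes a negative minimum of the difference elsewhere. Hence $W_i(T,x_0)\ge g_i(x_0)-\eta$.

Next put $h_i=\theta g_i(x_0)+3\eta+\zeta$. Then
$$F_i[h_i]>0,\qquad h_j-h_i\le\theta c_{ij}(x_0)\le c_{ij},\qquad h_i(T,\cdot)\ge g_i+\eta.$$
After increasing $k'$, also $h\ge\psi$. Since $h_i>\Lambda$ near the lateral boundary, the functions $\min(h_i,\Lambda)$, extended by $\Lambda$, form a supersolution. So $W^*_i(T,x_0)\le g_i(x_0)+4\eta$. Let $\eta\to0$.

*The inequality* (J$_S$). Suppose it fails for a function $\varphi$ touching $W^*_S$ from above at $z_0\in Q$. Add $|z-z_0|^4$ to $\varphi$. Since $O_SW^*$ is usc, there are $r,\delta>0$ such that, on $Q\cap\{|z-z_0|\le r\}$,
$$F_i[\varphi]>0\quad(i\in S),\qquad \varphi-\delta>O_SW^*,$$
and also $\varphi-\delta>W_S^*$ where $r/2\le|z-z_0|\le r$. We take $r<T-t_0$. On this set replace $W_i$ by $\min(W_i,\varphi-\delta)$ for every $i\in S$.

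The differential inequalities are preserved. So are the constraints $w_i\ge w_j-c_{ij}$:

- for $i,j\in S$, because $c_{ij}\ge0$;
- for $i\in S$ and $j\notin S$, because $\varphi-\delta>O_SW^*$, which also preserves $w\ge\psi$;
- for $i\notin S$, because $W_i$ is unchanged and no component has increased.

The result is a supersolution. It is smaller than $W$ at some point near $z_0$, since $W_S^*(z_0)=\varphi(z_0)$. This is a contradiction. ∎

The next lemma extends the no-loop argument of [IK] to equivalence classes.

**Lemma 6.** Let $v$ be usc and $w$ a supersolution. Let $\chi$ be $C^2$ near $z_0=(t_0,x_0)\in Q$, with $(\partial_t+L^{i,u})\chi(z_0)<0$ for all $i,u$. Suppose that $\max_i(v_i-w_i)-\chi$ has a local maximum at $z_0$, and that $\Delta:=\max_i(v_i-w_i)(z_0)>0$. Then some equivalence class $S$ at $x_0$ satisfies
$$w_i(z_0)=v_S(z_0)-\Delta\quad(i\in S),\qquad v_S(z_0)>O_Sv(z_0).\tag{4}$$
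If $v$ satisfies (J$_S$), then $x_0\in\Gamma_i$ for every $i\in S$.

*Proof.* First evaluate everything at $z_0$. The constraints force $w_i$ to be constant on each class. Call a class $S$ *maximal* if $v_S-w_S=\Delta$. Such a class has $v_S>w_S\ge\psi_S$.

Suppose a maximal $S$ violates (4). Then $v_S\le v_j-c_{ij}$ for some $i\in S$ and $j\notin S$. Since $w_j\le w_S+c_{ij}$, the class $S'$ of $j$ is maximal, and $v_{S'}\ge v_S+c_{ij}$. If every maximal class violated (4), we would obtain a cycle of distinct classes. Summing around it shows that all its connecting costs vanish. Those classes would then coincide, a contradiction. This proves (4).

Now assume (J$_S$), and suppose $x_0\notin\Gamma_k$ for some $k\in S$. Then every $j\in S$ is equivalent to $k$ near $x_0$. Hence $w_j=w_S$ near $z_0$ for all $j\in S$.

Add $|z-z_0|^4$ to $\chi$, so that $v_S-w_S-\chi$ has a strict local maximum at $z_0$. Maximize
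$$v_S(z)-\chi(z)-w_S(z')-\tfrac n2|z-z'|^2$$
over a small compact relative neighbourhood of $(z_0,z_0)$. The maximizers satisfy
$$z_n,z_n'\to z_0,\qquad n|z_n-z_n'|^2\to0,\qquad v_S(z_n)\to v_S(z_0).$$
By (4) and upper semicontinuity, $v_S(z_n)>O_Sv(z_n)$ for large $n$.

Write $n(z_n-z_n')=(p^0,p)$. Apply the Crandall–Ishii lemma [CIL, Theorem 3.2] in the variables $(t,x)$, and keep the spatial blocks of the matrices. We obtain $X,Y$ with $\xi\cdot X\xi-\xi'\cdot Y\xi'\le3n|\xi-\xi'|^2$ such that, for some $i\in S$,
$$p^0+\partial_t\chi(z_n)+H_i\big(x_n,p+D\chi(z_n),X+D^2\chi(z_n)\big)\ \ge\ 0\ \ge\ p^0+H_i(x_n',p,Y).$$
The left inequality is (J$_S$). The right one holds for every $i\in S$, because $w_S=w_i$. Subtracting and using (H1) gives
$$0\le\max_{i,u}(\partial_t+L^{i,u})\chi(z_n)+Cn|x_n-x_n'|^2+\max_{i,u}|f(x_n,i,u)-f(x_n',i,u)|.$$
The right side has a negative limit, a contradiction. ∎

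**Corollary 7.** If $\Gamma=\emptyset$, every joint subsolution $v$ lies below every supersolution $w$.

*Proof.* Otherwise $\max_i(v_i-w_i)-\delta\Lambda'$ attains a positive maximum in $Q$ for small $\delta>0$. Lemma 6 then gives a point of $\Gamma$. ∎

Let $W^\varepsilon$ be the least supersolution for the costs $c_{ij}+\varepsilon1_{\{i\ne j\}}$, where $\varepsilon>0$. These costs have no free loop. By Proposition 5 and Corollary 7, $(W^\varepsilon)^*\le W^\varepsilon$, so $W^\varepsilon$ is continuous. It satisfies (J$_S$) for the larger costs, hence also for $c$.

Raising the costs enlarges the set of supersolutions. So $W^\varepsilon\le W$, and $W^\varepsilon$ increases as $\varepsilon\downarrow0$. Its limit is a supersolution for $c$ by stability. Therefore
$$W^\varepsilon\uparrow W\quad\text{as }\varepsilon\downarrow0.\tag{5}$$

## 4. Continuity

We use the weak Harnack inequality of Krylov–Safonov and Wang [Wa]. The form below is [KST, Theorem 3.1] after scaling and time reversal. For $K\ge1$ let
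$$\mathcal P(X)=\min\{\operatorname{tr}(AX):K^{-1}\mathrm{Id}\le A\le K\,\mathrm{Id}\}.$$
Let $\square_r=x_0+(-r,r)^d$, and put
$$Q_r=[t_1,t_1+10r^2)\times\square_{10r},$$
$$Q_r^-=[t_1,t_1+r^2)\times\square_r,\qquad Q_r^+=[t_1+\tfrac{19}2r^2,t_1+10r^2)\times\square_r.$$

*There are $\gamma,C_0,r_0>0$, depending only on $d$ and $K$, with the following property. If $r\le r_0$ and $h\ge0$ is continuous and satisfies*
$$-\partial_th-\mathcal P(D^2h)+K|Dh|+K\ge0\tag{6}$$
*in $Q_r$ in the viscosity sense, then*
$$\Big(\frac1{|Q_r^+|}\int_{Q_r^+}h^\gamma\Big)^{1/\gamma}\le C_0\Big(\inf_{Q_r^-}h+r^2\Big).\tag{7}$$

**Proposition 8.** Under (E), $W$ is continuous.

*Proof.* Suppose $W^*\ne W$. For small $\delta$, the function $\max_i(W_i^*-W_i)-\delta\Lambda'$ attains a positive maximum at some $z_0=(t_0,x_0)\in Q$. Apply Lemma 6 with $v=W^*$ and $w=W$. It gives $\Delta>0$ and a class $S$ such that, with $M=W_S^*(z_0)$,
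$$W_i(z_0)=M-\Delta\ \text{ and }\ x_0\in\Gamma_i\quad(i\in S),\qquad O_SW^*(z_0)<M.$$
Fix $0<\kappa\le\Delta/2$ with $O_SW^*(z_0)<M-\kappa$.

By (E) and compactness of $U$, there is $K$ such that, near $x_0$ and for $i\in S$, the eigenvalues of $a/2$ lie in $[K^{-1},K]$ and $|b|,|f|\le K$. Choose $\eta\in(0,\kappa)$ with
$$(m+1)(3C_0\eta/\kappa)^\gamma<1.$$

By (5), choose $\varepsilon_0$ with $W_i^{\varepsilon_0}(z_0)>M-\Delta-\eta$ for $i\in S$. Since $W^{\varepsilon_0}\le W^\varepsilon\le W^*$ for $\varepsilon\le\varepsilon_0$, there is a relative neighbourhood $\mathcal O$ of $z_0$ on which, for all such $\varepsilon$,
$$W_S^\varepsilon\le M+\eta,\qquad W_i^\varepsilon\ge M-\Delta-\eta\quad(i\in S),\qquad O_SW^\varepsilon<M-\kappa.$$
We may assume the bounds involving $K$ hold on $\mathcal O$. Consider the continuous nonnegative functions
$$h_i=W_i^\varepsilon-(M-\Delta-\eta)\quad(i\in S),\qquad h_0=M+\eta-\max(W_S^\varepsilon,M-\kappa).$$

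All of them satisfy (6) in $\mathcal O$. For $h_i$, this follows from $F_i[W_i^\varepsilon]\ge0$. For $h_0$, at points where $W_S^\varepsilon>M-\kappa$, it follows from (J$_S$), because $W_S^\varepsilon>O_SW^\varepsilon$ there. At the remaining points $h_0$ attains its maximum, and (6) is immediate.

Take $t_1=\max(0,t_0-r^2/2)$, with $r\le r_0$ so small that $r^2\le\eta$ and $Q_r\subset\mathcal O$. Then $Q_r^-$ is a relative neighbourhood of $z_0$. It contains a point $z_1$ with $W_S(z_1)>M-\eta$. Fix $\varepsilon\le\varepsilon_0$ with $W_S^\varepsilon(z_1)>M-\eta$. We then have
$$h_0(z_1)\le2\eta,\qquad h_i(z_0)\le\eta\quad(i\in S).$$

By (7) and Chebyshev's inequality, each of these functions is at least $\kappa$ on at most a fraction $(3C_0\eta/\kappa)^\gamma$ of $Q_r^+$. So at some point they are all smaller than $\kappa$. At that point
$$M-\kappa<W_S^\varepsilon<M-\Delta+\kappa,$$
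contradicting $\kappa\le\Delta/2$. ∎

## 5. Proofs of Theorems 1 and 2

From now on $\psi\equiv-\infty$ unless stated otherwise.

### 5.1 Control in a fixed regime

For continuous $\phi$ of polynomial growth, let
$$\mathcal N_h^j\phi(x)=\inf_uE\Big[\int_0^hf(X_t,j,u_t)\,dt+\phi(X_h)\Big],$$
where $X$ starts at $x$ and stays in regime $j$. A *Markov step policy* uses, on each interval $(r,r']$ of a deterministic partition, a Borel function of $X_r$. We use these classical facts about the Nisio semigroup $\mathcal N^j$ [Kr, Chapter 3; N].

**(N1)** $\mathcal N^j$ is a monotone semigroup. The function $(t,x)\mapsto\mathcal N^j_{t'-t}\phi(x)$ is continuous, has polynomial growth, and solves $F_j=0$ in the viscosity sense on every strip $[t'',t')\times\mathbb R^d$.

**(N2)** Under any open-loop control in regime $j$, the process $\int^tf\,dr+\mathcal N^j_{t'-t}\phi(X_t)$, $t\le t'$, is a submartingale.

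**(N3)** Given $h,R,\eta>0$, some Markov step policy is $\eta$-optimal for $\mathcal N^j_h\phi(x)$ for all $|x|\le R$.

For the uniformity in (N3), restrict controls to be constant on dyadic intervals. These finite-stage problems have continuous values and optimal Borel Markov policies. Their values decrease to $\mathcal N^j_h\phi$ by density of step controls, and the convergence is locally uniform by Dini's theorem.

### 5.2 Strategies for the switcher

Time discretization of this kind goes back to [FS]; see also [S2]. Put $(\mathcal M\phi)_i=\max_{j\in\mathbb I}(\phi_j-c_{ij})\ge\phi_i$. On the grid $t_k=kT2^{-n}$ define $G^n(T)=g$ and, backwards in $k$,
$$G_i^n(t)=\mathcal N^i_{t_{k+1}-t}\big(\mathcal MG^n(t_{k+1})\big)_i,\qquad t_k\le t<t_{k+1}.$$
Let $\alpha^n\in\mathcal A_s^b$ be the following strategy. At each $t_k\in(s,T)$ it moves from the current regime $l$ to the smallest maximizer $j$ of $G_j^n(t_k,X_{t_k})-c_{lj}(X_{t_k})$.

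Under $\alpha^n$ the process $\Xi^{G^n}$ is continuous. At grid times this follows from the choice of $j$, and at $T$ from $\mathcal Mg=g$. By (N2) it is a submartingale. Optional sampling, justified by (2), gives
$$G_i^n(s,x)\le E\,\Xi^{G^n}_\rho\qquad\text{under }\alpha^n,\text{ for all }u\in\mathcal U_s\text{ and all }\rho.\tag{8}$$

**Lemma 9.** The functions $G^n$ increase to a supersolution $G$. In particular $G\ge W$.

*Proof.* Itô's formula and backward induction give $|G_i^n|\le\Lambda$. The semigroup property and $\mathcal M\phi\ge\phi$ give
$$G_i^n(t)\ge\mathcal N^i_{t'-t}\big(\mathcal MG^n(t')\big)_i\qquad\text{for every grid time }t'>t.\tag{9}$$
Using (9) for $G^{n+1}$ at the grid times of level $n$, backward induction yields $G^{n+1}\ge G^n$.

Each $G^n$ is continuous on the strips $[t_k,t_{k+1})\times\mathbb R^d$, with left limit $\mathcal MG^n\ge G^n$ at grid times. So it is lsc, and (N1) gives $F_i[G_i^n]\ge0$ in $Q$. Both properties pass to the increasing limit $G$, and $G(T)=g$.

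Finally, fix $n$ and $t<T$. For dyadic $t'>t$, inequality (9) at a sufficiently fine level gives
$$G_i(t)\ge\mathcal N^i_{t'-t}\big(G_j^n(t')-c_{ij}\big).$$
As $t'\downarrow t$, $G^n_j(t')\to G^n_j(t)$ locally uniformly, with a uniform polynomial bound. Hence $G_i(t)\ge G_j^n(t)-c_{ij}$. Let $n\to\infty$. ∎

### 5.3 Nature's response

Fix $(s,x,i)$ and a continuous supersolution $w$. A *trajectory* is a solution $Y$ of the state equation from $(s,x)$ under any progressively measurable regime and control. Put
$$\Theta_h(Y)=\max_j\sup_{|t-r|\le h}|w_j(t,Y_t)-w_j(r,Y_r)|+h\sup_{t,j,u}|f(Y_t,j,u)|.$$
All trajectories satisfy (2) and $E|Y_t-Y_r|^4\le C|t-r|^2$. Tightness and uniform integrability therefore give
$$\omega(h):=\sup_YE\,\Theta_h(Y)\to0\qquad(h\to0).$$

Take a uniform grid $s=r_0<\dots<r_L=T$ of mesh $h$. Let $\pi^j$ be a Markov step policy whose partition refines this grid. Define its *defects* by
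$$d_l^j(y)=E\Big[\int_{r_l}^{r_{l+1}}f\,dt+w_j(r_{l+1},X_{r_{l+1}})\Big]-w_j(r_l,y),$$
where $X$ starts from $(r_l,y)$ and uses regime $j$ and policy $\pi^j$. For any $\eta>0$, the policies can be chosen so that
$$\sum_lE\max_j d_l^j(Y_{r_l})^+\le\eta\qquad\text{for every trajectory }Y.\tag{10}$$

To see this, apply Corollary 7 with a single regime and horizon $r_{l+1}$. It gives $\mathcal N_h^jw_j(r_{l+1})\le w_j(r_l)$. By (N3) and (2), we can then arrange
$$d_l^j(y)\le\frac{\eta}{2L}+C(1+|y|^q)1_{\{|y|>R\}},$$
with $C,q$ independent of $R$. Taking $R$ large proves (10).

With free loops there is no bound on the expected number of switches. Nature will therefore respond more accurately after each switch, so that its errors are summable.

**Proposition 10.** For every $\alpha\in\mathcal A_s$ and every stopping rule $\rho$,
$$\inf_{u\in\mathcal U_s^E}E\,\Xi^w_\rho\le w_i(s,x).$$

*Proof. Step 1: one regime.* Let $Y$ be a trajectory, $\theta\le\theta'$ stopping times, and $A\in\mathcal F_\theta$. Suppose that, on $A$, $Y$ uses regime $j$ and policy $\pi^j$ between $\theta$ and $\theta'$. We claim that (10) implies
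$$E\,1_A\Big[\int_\theta^{\theta'}f\,dt+w_j(\theta',Y_{\theta'})-w_j(\theta,Y_\theta)\Big]\le\eta+2\omega(h).\tag{11}$$

We may assume that $Y$ uses $(j,\pi^j)$ on all of $(\theta,T]$. By pathwise uniqueness, this modification does not change the left side. Round $\theta$ and $\theta'$ up to the grid, which changes the left side by at most $2\omega(h)$. The event $A\cap\{\theta\le r_l<\theta'\}$ belongs to $\mathcal F_{r_l}$. So the rounded expression equals
$$\sum_lE\big[1_{A\cap\{\theta\le r_l<\theta'\}}d_l^j(Y_{r_l})\big]\le\eta.$$
This proves (11).

*Step 2: summable errors.* Fix $\delta>0$. For each $n\ge0$, choose a grid and policies $\pi^{j,n}$ for which the right side of (11) is at most $\delta2^{-n-1}/m$. Put $\tau_{-1}=s$ and $\iota_{-1}=i$.

Let $u^N$ use $\pi^{\iota_{n-1},n}$ on $(\tau_{n-1},\tau_n]$ for $0\le n\le N$, and a fixed control value after $\tau_N$. It changes value only at $\tau_0,\dots,\tau_N$ and at finitely many deterministic times. Arranging these stopping rules in increasing order shows that $u^N\in\mathcal U_s^E$.

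Under $(\alpha,u^N)$, every jump of $\Xi^w$ is nonpositive, because $w_k-c_{jk}\le w_j$. For the same reason $\Xi_s^w\le w_i(s,x)$. For the increments between switches, apply (11) with
$$\theta=\tau_{n-1},\qquad\theta'=\tau_{n-1}\vee(\tau_n\wedge\rho),\qquad A=\{\iota_{n-1}=j\}.$$
Summing over $j$ and $n\le N$ gives $E\,\Xi^w_{\rho\wedge\tau_N}\le w_i(s,x)+\delta$. Discard the nonnegative costs paid after $\tau_N$, and use (2) and Cauchy–Schwarz. This yields
$$E\,\Xi^w_\rho\le w_i(s,x)+\delta+C\,P(\tau_N<T)^{1/2},$$
with $C$ independent of $N$.

Let $y_N$ be the random path generated by $(\alpha,u^N)$. The strategies $u^N$ and $u^{N+1}$ agree up to $\tau_N$, so $y_{N+1}=y_N$ on $[s,\tau_N(y_N)]$ a.s. By (1), $\tau_N(y_N)=T$ for large $N$, a.s. The last term therefore tends to zero. ∎

**Proof of Theorem 1.** By Proposition 5, only the formula remains. Suppose $\alpha$ has at most $N$ actions. Raising the costs by $\varepsilon$ lowers its payoff by at most $N\varepsilon$. Proposition 10, applied to the raised costs with $w=W^\varepsilon$ and $\rho=T$, gives
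$$\inf_{\mathcal U^E_s}J(\alpha,u)\le W_i^\varepsilon(s,x)+N\varepsilon.$$
Let $\varepsilon\to0$ and combine with (8) and Lemma 9:
$$W\le G\le\sup_{\mathcal A^b_s}\inf_{\mathcal U_s}J\le\sup_{\mathcal A^b_s}\inf_{\mathcal U^E_s}J\le W.$$
In particular $G^n\uparrow W$. ∎

**Proof of Theorem 2.** By Proposition 8, $W$ is continuous, so Proposition 10 applies to $W$ itself. Together with (8) and $G^n\uparrow W$, this gives
$$W_i(s,x)\le\sup_{\mathcal A_s}\inf_{\mathcal U_s}E\,\Xi^W_\rho\le\sup_{\mathcal A_s}\inf_{\mathcal U^E_s}E\,\Xi^W_\rho\le W_i(s,x).$$
The choice $\rho=T$ gives $V=\overline V=W$, and general $\rho$ gives dynamic programming. By Dini's theorem $G^n\to V$ locally uniformly, and $\alpha^n$ guarantees $G^n$. ∎

Since $\alpha^n$ does not act at time $s$, the suprema may also be restricted to strategies starting strictly after $s$, as in [BCP].

## 6. Proof of Theorem 3

Let $k(x)=|x|^{2-d}$ for $d\ge3$, and $k(x)=\log(1/|x|)$ for $d=2$. We use the following classical facts [L].

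- A nonempty compact polar set carries a probability measure $\mu$ with $k*\mu=+\infty$ on that set (Evans–Selberg).
- A compact nonpolar set carries a probability measure $\mu$ with $k*\mu$ finite and continuous on $\mathbb R^d$.
- Polar sets have empty interior, and countable unions of polar sets are polar.

The next lemma adapts these potentials to all the operators $L^{i,u}$ at once.

**Lemma 11.** Let (P) hold on a compact set $K$.

(a) If $K\subset\overline B_R$ is polar, there is $p\in C^2(\mathbb R^d\setminus K)$ such that $p(x)\to\infty$ as $x\to K$, and $p\ge0$ and $L^{i,u}p\le C$ on $\overline B_R\setminus K$ for all $i,u$.

(b) If $K$ is nonpolar, there is a continuous, compactly supported $p\ge0$, not identically zero, which is $C^2$ off $K$ and satisfies $L^{i,u}p\ge p$ there for all $i,u$.

*Proof.* If $K=\emptyset$, take $p=0$. Otherwise fix $u_0\in U$ and put $A(y)=a(y,1,u_0)$. For $y\in K$ we have $a(y,i,u)=2\vartheta(y,i,u)A(y)$, where $\vartheta\ge\vartheta_0>0$ by compactness. Put
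$$r=r(x,y)=|A(y)^{-1/2}(x-y)|,$$
which is uniformly comparable to $|x-y|$.

Let $\ell\ge0$ be $C^1$ on $(0,\infty)$, and let $\phi'(r)=-r^{1-d}\ell(r)$. Differentiating in $x$,
$$\operatorname{tr}\big(A(y)D_x^2\phi(r)\big)=\phi''+\frac{d-1}r\phi'=-r^{1-d}\ell'(r).$$
Also $|D_x\phi(r)|+r|D_x^2\phi(r)|\le Cr^{1-d}(\ell+r|\ell'|)$. Since $a$ is locally Lipschitz in $x$, uniformly in $(i,u)$, it follows that
$$\big|L^{i,u}\phi(r)+\vartheta\,r^{1-d}\ell'(r)\big|\le Cr^{1-d}\big(\ell+r|\ell'|\big)\tag{12}$$
for $y\in K$ and $x\ne y$ in a fixed bounded set. The constant does not depend on $\ell$.

(a) Here $d\ge2$. Take $\ell=1+\sqrt r$, and choose the additive constant in $\phi$ so that $\phi(r)\ge0$ on $\overline B_R\times K$. By (12),
$$L^{i,u}\phi(r)\le r^{1-d}\Big(-\frac{\vartheta_0}{2\sqrt r}+C(1+\sqrt r)\Big).$$
This is negative for small $r$, hence bounded above. Put $p(x)=\int\phi(r(x,y))\,\mu(dy)$, with $\mu$ the Evans–Selberg measure. Locally $p\ge C^{-1}k*\mu-C$. Since $k*\mu$ is lsc and infinite on $K$, $p\to\infty$ at $K$.

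(b) For $r_1\le1$ take
$$\ell(r)=\big((\sqrt{r_1}-\sqrt r)^+\big)^2,\qquad \phi(r)=\int_r^\infty \varrho^{1-d}\ell(\varrho)\,d\varrho.$$
Then $\ell'\le0$, and
$$\ell+r|\ell'|=\sqrt{r_1r}\,|\ell'|\le r_1|\ell'|,\qquad\phi\le r_1r^{1-d}\ell\le r_1^2r^{1-d}|\ell'|.$$
For small $r_1$, (12) therefore gives
$$L^{i,u}\phi(r)\ge(\vartheta_0-Cr_1)r^{1-d}|\ell'|\ge\phi(r).$$

Put $p=\int\phi(r(\cdot,y))\,\mu(dy)$. If $d=1$, let $\mu$ be a point mass in $K$; then $p$ is continuous. If $d\ge2$, choose $\mu$ with continuous potential. By Dini's theorem $(k-n)^+*\mu\to0$ locally uniformly, and hence so does $(k1_{\{k>2n\}})*\mu$. Since $\phi(r)\le Ck(x-y)$ near the diagonal, $p$ is the locally uniform limit of the continuous functions $\int\min(\phi,n)\,d\mu$. ∎

### Uniqueness

We treat both parts together. For (a), let $\Sigma=Z$ and let $v$ be a subsolution. For (b), let $\Sigma=\Gamma$ and let $v$ be a joint subsolution. Assume $\Sigma$ is polar. We claim that $v\le V$ for $x\notin\Sigma$.

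Otherwise, for small $\delta$, the function $\max_i(v_i-V_i)-\delta\Lambda'$ is positive at a point with $x\notin\Sigma$. It is negative for $|x|\ge R$ if $R$ is large. Take $p$ and $C$ from Lemma 11(a) for $K=\Sigma\cap\overline B_R$, and put
$$\chi=\delta\Lambda'+\eta\big(p+C(T-t)\big).$$
For small $\eta>0$, the function $\max_i(v_i-V_i)-\chi$ has a positive supremum over $[0,T]\times(\overline B_R\setminus K)$. Since $p\to\infty$ at $K$, it is attained at a point with $t_0<T$, $|x_0|<R$ and $x_0\notin\Sigma$.

Lemma 6 applies at that point. The class $S$ it provides satisfies (J$_S$): by assumption in case (b), and because $S$ is a singleton in case (a). Hence $x_0\in\Gamma\subset\Sigma$, a contradiction. This proves the claim.

If $w$ is a solution of the relevant kind, minimality of $V=W$ now gives $V\le w_*\le w^*\le V$ off $\Sigma$. If $w$ is continuous, equality holds everywhere, because $\Sigma$ has empty interior.

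### Non-uniqueness

Suppose $Z$ is nonpolar. There are finitely many simple loops of regimes. So one of them, with vertex set $S_0$, is free at every point of some compact nonpolar set $K\subset Z$.

Take $p$ from Lemma 11(b), and a barrier $\Lambda$ with $\Lambda>|f|+|g_i|$ for all $i$. For $n\ge1$ put
$$\psi_i=n\big(e^{T-t}p(x)-\max p\big)-\Lambda\quad(i\in S_0),\qquad\psi_i=-\infty\quad(i\notin S_0).$$
Then $\psi(T,\cdot)\le g$. For $i\in S_0$ and $x\notin K$,
$$(\partial_t+L^{i,u})\psi_i+f\ge ne^{T-t}(L^{i,u}p-p)+\Lambda+f>0,$$
so $F_i[\psi_i]<0$.

Let $w^n$ be the least supersolution above $\psi$. It is continuous by Proposition 8, and equals $g$ at $T$ by Proposition 5. We check that it is a subsolution of the original system (3).

Let $\varphi$ touch $w_i^n$ from above at $(t,x)\in Q$. If $w_i^n>\psi_i$ there, (J$_{\{i\}}$) gives the required inequality. Otherwise $i\in S_0$ and $w_i^n=\psi_i$ at $(t,x)$, and there are two cases.

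- If $x\notin K$, then $\varphi$ also touches $\psi_i$ from above. Hence $F_i[\varphi]\le F_i[\psi_i]<0$.
- If $x\in K$, the components $w^n_j$, $j\in S_0$, coincide at $(t,x)$. Hence $w_i^n=w_j^n-c_{ij}$ for the successor $j$ of $i$ on the loop.

So $w^n$ is a continuous solution of (3). At a maximum point $x_*$ of $p$, for $i\in S_0$,
$$w_i^n(0,x_*)\ge n(e^T-1)\max p-\Lambda(0,x_*)\longrightarrow\infty.$$
Infinitely many of these solutions are therefore distinct. ∎

## 7. Proof of Theorem 4

Fix $(s,x,i)$ with $x\notin Z$, and a non-anticipating strategy $\beta$. We must show that $\inf_uJ(\beta[u],u)\le V_i(s,x)$. By (2), $J\le C-EC_T$. So we may assume that $EC_T$ is bounded over $u\in\mathcal U_s$. Fix $\eta>0$.

*Step 1: the number of switches is tight, uniformly in $u$.* Choose $R$ with $P(\sup_t|X_t|\ge R)\le\eta/2$ for all controls. Take $p$ from Lemma 11(a) for $Z\cap\overline B_R$. By Itô's formula, $p(X)$ reaches a level $M$ before $X$ leaves $B_R$ with probability at most $(p(x)+CT)/M$. Hence there is a compact set $K_0$, disjoint from $Z$ and independent of $u$, in which $X$ stays with probability at least $1-\eta$.

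Any $m$ consecutive jumps of $I$ contain a loop, and no loop is free on $K_0$. By uniform continuity of $c$, there is $\gamma>0$ such that $m$ consecutive jumps cost at least $\gamma$ whenever they occur in a subset of $K_0$ of diameter at most $\gamma$.

By tightness, there is $h_0>0$ such that, with probability at least $1-\eta$, $X$ oscillates by at most $\gamma$ on every interval of length $h_0$. When both events occur, the number of jumps is at most $m(C_T/\gamma+T/h_0+1)$. Markov's inequality now gives an integer $N$ such that
$$P(\theta<T)\le3\eta\quad\text{for all }u,$$
where $\theta$ is the time of the $N$-th jump of $I$ in $(s,T)$, or $T$ if there is no such jump.

*Step 2: nature responds with a delay.* Take $w=V$ in Section 5.3, a grid of mesh $h$, and policies $\pi^j$ satisfying (10). We construct $u$ inductively.

Once $u$ is defined on $[s,r_l]$, non-anticipativity determines $(X,I)$ on that closed interval. Let $Y^l$ start from $(r_l,X_{r_l})$ and use the frozen regime $j=I_{r_l}$ and the policy $\pi^j$. On $(r_l,r_{l+1}]$, let $u$ be the control process used by $Y^l$. Put
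$$D_l=\int_{r_l}^{r_{l+1}}f(Y^l_t,j,u_t)\,dt+V_j(r_{l+1},Y^l_{r_{l+1}})-V_j(r_l,X_{r_l}).$$

By (10), $\sum_lE[1_{\{r_l<\theta\}}D_l]\le\eta$. Also
$$E\max_l\sup_{r_l\le t\le r_{l+1}}|Y^l_t-X_{r_l}|^q\le C_qh^{q/2-1}\qquad(q>2).$$
Continuity and polynomial growth of $V$ and $f$ then give $E\max_l|D_l|\to0$ as $h\to0$.

On $\{r_l<\theta\}$, consider the increment of $\Xi^V$ over $(r_l,r_{l+1}\wedge\theta]$. If $I$ has no jump there, this increment equals $D_l$. If $I$ has $k\ge1$ jumps there, the increment is at most
$$(k+1)\Theta_h(X)\le D_l+2k\,\Theta_h(X)+|D_l|,$$
because the jumps of $\Xi^V$ are nonpositive. There are at most $N$ jumps in $(s,\theta]$. Summing,
$$E\,\Xi^V_\theta\le V_i(s,x)+\eta+N\big(2\omega(h)+E\max_l|D_l|\big).$$

Finally, (2) and $c\ge0$ give $J(\beta[u],u)=E\,\Xi_T^V\le E\,\Xi^V_\theta+C\sqrt\eta$. Let $h\to0$ and then $\eta\to0$. ∎

## 8. Hypothesis (E) cannot be dropped

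Take $T=1$, states $x=(\xi,y,\zeta)\in\mathbb R^3$, and two regimes labelled $\pm1$. Let
$$\sigma=0,\qquad f=0,\qquad g_i=-|\xi|,\qquad c_{ij}=2(|\xi|-|y|)^+\ \ (i\ne j),\qquad\dot\xi=I.$$
Start at time $0$ in regime $+1$, with $\xi_0=\zeta_0=0$ and $y_0\ge0$. In both examples below, $y$ is nondecreasing. All payoffs are nonpositive, and never switching pays $-1$.

*An upper bound.* The path $\xi$ has total variation $1$. If the switching times are $t_1,\dots,t_N$, this gives $1\le|\xi_1|+2\sum_l|\xi_{t_l}|$. Therefore
$$\text{payoff}\le-1+2N\sup_t|y_t|.\tag{13}$$

*A strategy that exploits $y>0$.* Fix $\delta\in(0,1/2)$. At time $\delta$, switch to $-1$ and observe $y_\delta$. Let $k$ be the least positive integer with $h:=(1-2\delta)/(2k)\le|y_\delta|$, taking $k=1$ if $y_\delta=0$. Switch to $(-1)^l$ at time $2\delta+lh$, for $0\le l<2k$.

The number of actions is determined at time $\delta$, so (1) holds. If $y_\delta>0$, every switch after the first is free and $\xi_1=0$. Hence
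$$y_\delta>0\quad\Longrightarrow\quad\text{payoff}\ge-2\delta.\tag{14}$$

**Example A: $V<\overline V$, and $V$ is discontinuous.** Let $U=[0,1]$, $\dot\zeta=1$ and $\dot y=|u-\zeta|$.

From the origin, the open-loop control $u_t=t$ keeps $y\equiv0$. So $V=-1$ there by (13). An elementary feedback strategy produces a piecewise constant control, so $y_\delta>0$ for every $\delta>0$. Thus $\overline V=0$ at the origin by (14). Also $V=0$ at $(0,y_0,0)$ for every $y_0>0$, again by (14).

**Example B: $W<V$.** Let $U=\{-1,1\}$, $\dot\zeta=u$ and $\dot y=|\zeta|$, and start at the origin.

No control keeps $\zeta$ at zero on an interval. Hence $y_\delta>0$ for every $\delta>0$, and $V=0$ by (14). However, rapid alternation of $u$ makes $\sup_ty_t$ arbitrarily small. By (13), no strategy in $\mathcal A_0^b$ guarantees more than $-1$. Theorem 1 gives $W=-1$.

Both examples have Lipschitz data and satisfy (H1) and (H2). In both, $\sigma$ vanishes on $\Gamma=\{|\xi|=|y|\}$.
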